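\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Ker}{Ker}

\title{A short proof of the canonical form\\
of the eikonal algebra of a metric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eikonal algebra of a metric graph is generated by self-adjoint operators
that record how waves sent from the boundary fill the graph. A theorem of
Belishev and Kaplun represents it as a finite direct sum of algebras of
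matrix-valued functions on segments, constrained only at the endpoints. We
give a short self-contained proof. Its core is a count of eigenvalue
multiplicities, which shows that two blocks are either independent or parts
of one longer block. Like the original proof, ours starts from a finite
partition of the graph compatible with the waves. Such a partition was claimed
to exist always. We show by a three-edge star that it need not exist, and that
the theorem can then fail.

Bibliography: 7 items.
\end{abstract}

\section{Introduction}

\subsection{About the work}

The boundary control method treats inverse problems through the waves that can
be produced from the boundary. In its algebraic version the data are converted
into a $C^*$-algebra, and the unknown Riemannian manifold is read off from the
spectrum of this algebra \cite{B}.

M.~I.~Belishev and N.~Wada \cite{BW} attached such an algebra to a metric graph
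and described it by blocks of matrix-valued functions. Examples were worked out
in \cite{BK18}. In general these blocks are tied to each other. The main result
of Belishev and A.~V.~Kaplun \cite[Theorem~2]{BK} is a \emph{canonical form},
in which the blocks are independent. This form is compared with the geometry of
the graph in \cite{BK2}. Kaplun \cite{K} has recently used eikonals to
reconstruct graphs with commensurable edge lengths. Our aim is to obtain the
canonical form by a short argument and to make its hypothesis explicit.

\subsection{Eikonal algebra}

Let $\Omega$ be a compact connected metric graph, $\Gamma$ the set of its
vertices of valence one, and $\mathscr H=L_2(\Omega)$. All spaces and algebras
are real. Fix $T>0$ and a nonempty set $\Sigma\subset\Gamma$. For
$\gamma\in\Sigma$ and $\varphi\in L_2(0,T)$, the \emph{wave}
$u=u^\varphi_\gamma(x,t)$ solves $u_{tt}=u_{xx}$ on the edges. It is subject to
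the Kirchhoff conditions at the interior vertices (continuity and zero sum of
the outgoing derivatives) and to
\[
u|_{t=0}=u_t|_{t=0}=0,\qquad u(\gamma,\cdot)=\varphi,\qquad
u|_{\Gamma\setminus\{\gamma\}}=0 .
\]
Let $P^s_\gamma$, $0\le s\le T$, be the projector onto the closure of the
\emph{reachable set}
$\mathscr U^s_\gamma=\{u^\varphi_\gamma(\cdot,s)\mid\varphi\in L_2(0,T)\}$.
Projectors are always orthogonal. The \emph{eikonals} and the \emph{eikonal
algebra} are
\begin{equation}\label{eik}
E_\gamma=\int_0^T(s+1)\,dP^s_\gamma=(T+1)P^T_\gamma-\int_0^TP^s_\gamma\,ds,
\qquad \fE=\vee\{E_\gamma\mid\gamma\in\Sigma\},
\end{equation}
where $\vee$ denotes the generated $C^*$-algebra. These are the shifted
eikonals of \cite[Convention~2]{BK}, to which Theorem~2 of that paper refers.

\subsection{Results and comments}

Theorem~\ref{main} below gives the full conclusion of \cite[Theorem~2]{BK}.
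Its scope needs a comment. In \cite{BK} the result is stated for all $\Omega$,
$\Sigma$ and $T$, and \emph{in that generality it is false}:
Theorem~\ref{counter} is a counterexample. The gap is the assertion, made
without proof in \cite[\S\S2.4, 2.7]{BK}, that the so-called critical points
form a finite set. All the constructions of that paper rest on it. We isolate
what is needed as condition (F) of \S\ref{ssF}, which holds whenever that
assertion does, and derive the canonical form from (F) alone. Condition (F)
serves only to produce a \emph{parametric form} of $\fE$. Since a canonical
form is a special parametric form, Theorem~\ref{main} applies in every case in
which its conclusion is true.

In \cite{BK} the ties between blocks are found by a case analysis of algebras
generated by one-dimensional projectors and their pairwise sums (Theorem~1
and Proposition~8 there). That route also uses Korikov's angle invariants
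\cite{Ko} and a noncommutative Stone--Weierstrass theorem. We need none of
these. A point of the time axis is an endpoint of at most two nonoverlapping
segments, and this alone forces a nonzero matrix intertwining two ends of
blocks to be a multiple of an orthogonal one (Lemma~\ref{ends}). The two blocks
then merge. Hence a form with the fewest irreducible blocks has no such
intertwiners, and the double commutant theorem shows that it is canonical.

Several ingredients come from earlier work and are proved again here. The
parametric form and its derivation by orthogonalizing amplitude vectors are due
to \cite{BW}. For commensurable lengths, the computation with half-intervals in
Lemma~\ref{param} appears in \cite[Proposition~1]{K}. From \cite{BK} we take
the splitting of blocks by nonorthogonality, the extraction of a projector by a
function of an eikonal, the algebra of boundary values, and the joining of
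blocks. The ends of blocks are viewed as representations in \cite{BK2}, where
it is also noted that the two ends of one block are inequivalent; for the
details of merging, that paper refers to \cite{BK}. Our contribution is the
intertwiner argument and the counterexample.

\section{Waves on graph}

\subsection{Impulses and hydra}

We recall the standard definition of the wave \cite[\S2]{BW}. The fundamental
solution $G_\gamma(t)$ is a sum of \emph{impulses} $a\delta_{x(t)}$. Each
impulse runs along an edge at unit speed, keeping its direction and its
amplitude $a$ until it meets a vertex. At $t=0$ one impulse of amplitude $1$
leaves $\gamma$. An interior vertex of valence $\mu$ sends an arriving impulse
back with the factor $2/\mu-1$ and into each other edge with the factor
$2/\mu$. A boundary vertex sends it back with the factor $-1$. Impulses with
the same position and direction are added, and zero impulses are discarded.
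Only finitely many impulses arise up to the time $T$. The wave is defined by
\begin{equation}\label{wave}
(u^\varphi_\gamma(\cdot,s),y)_{\mathscr H}
=\int_0^s\varphi(s-t)\,\langle G_\gamma(t),y\rangle\,dt,
\qquad y\in C(\Omega).
\end{equation}
For smooth $\varphi$ vanishing near $0$ it is the classical solution. The
\emph{hydra} $H_\gamma\subset\Omega\times[0,T]$ is the union of the closed
space-time trajectories of the impulses.

\subsection{Partition}\label{ssF}

The finiteness condition is the following.

\begin{itemize}
\item[(F)] There are a finite set $\Theta\subset\Omega$ containing all vertices
and finite sets $\Xi_\gamma\subset[0,T]$ containing $0$ and $T$ such that
\[
x\in\Theta\iff t\in\Xi_\gamma
\qquad\text{for all }(x,t)\in H_\gamma,\ \gamma\in\Sigma .
\]
\end{itemize}

To compare it with \cite[\S\S2.4, 2.7]{BK}, call two points of
$\bigcup_\gamma H_\gamma$ neighbors if they have the same $x$ or the same $t$.
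The partition in that paper is built from the set $\mathscr L$ of points joined
to corner points by chains of neighbors, and $\mathscr L$ is taken to be
finite. The corner points include all points of the hydras that lie over a
vertex or have $t\in\{0,T\}$. Let $\Theta$ consist of the vertices and the
space projection of $\mathscr L$, and let $\Xi_\gamma$ consist of $0$, $T$ and
the time projection of $\mathscr L$. Then both sides of the equivalence in (F)
say that $(x,t)\in\mathscr L$. Thus (F) holds whenever $\mathscr L$ is finite.

\begin{remark}
If all edge lengths are multiples of some $d>0$, then (F) holds for all
$\Sigma$ and $T$. Indeed, the edge coordinate of an impulse at time $t$ is
congruent to $\pm t$ modulo $d$. So one can take for $\Theta$ and $\Xi_\gamma$
the points whose coordinate is congruent to $0$ or $\pm T$.
\end{remark}

\section{Eikonals}

\subsection{Parametric forms}

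Let $\M^\varkappa$ be the algebra of $\varkappa\times\varkappa$ matrices.
Consider finitely many \emph{blocks}, indexed by $l=1,\dots,L$. The $l$th block
is a family of functions
\begin{equation}\label{block}
E_{\gamma l}(r)=\sum_{k=1}^{n_{\gamma l}}\tau^k_{\gamma l}(r)P^k_{\gamma l}
\in\M^{\varkappa_l},\qquad 0\le r\le\eps_l,\quad\gamma\in\Sigma .
\end{equation}
Here $\eps_l>0$, $n_{\gamma l}\ge0$, and the functions
$\tau^k_{\gamma l}\ge1$ are affine with slope $\pm1$. The $P^k_{\gamma l}$ are
constant one-dimensional projectors, pairwise orthogonal for fixed $\gamma$
and~$l$. We call these blocks a \emph{parametric form} of $\fE$ if
\begin{itemize}
\item[(P1)] for each $\gamma$, the segments
$\psi^k_{\gamma l}=\tau^k_{\gamma l}([0,\eps_l])$ with different pairs $(k,l)$
have disjoint interiors;
\item[(P2)] for every polynomial $p$ in noncommuting variables without constant
term,
\[
\bigl\|p\bigl((E_\gamma)_{\gamma\in\Sigma}\bigr)\bigr\|
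=\max_{l,\,r}\bigl\|p\bigl((E_{\gamma l}(r))_{\gamma\in\Sigma}\bigr)\bigr\| .
\]
\end{itemize}
Condition (P2) means that $E_\gamma\mapsto\bigoplus_lE_{\gamma l}$ extends to
an isometric $*$-homomorphism
\[
\bU\colon\fE\to\mathfrak C:=\bigoplus_{l=1}^L
C([0,\eps_l];\M^{\varkappa_l}).
\]

\subsection{Reachable sets and parameterization}

\begin{lemma}\label{param}
If {\rm(F)} holds, then $\fE$ has a parametric form.
\end{lemma}

\begin{proof}
The components of $\Omega\setminus\Theta$ are intervals. Bisect each of them,
and parameterize each half by the length $r$ measured from its end in $\Theta$.
Group the halves by length: let $x_{l1}(r),\dots,x_{l\varkappa_l}(r)$ be all
those of length $\eps_l$. The formula
$(Uy)_l(r)=(y(x_{lj}(r)))_{j=1}^{\varkappa_l}$ defines a unitary operator
\[
U\colon\mathscr H\to\bigoplus_lL_2((0,\eps_l);\R^{\varkappa_l}).
\]
Fix $\gamma$ and treat the components of $[0,T]\setminus\Xi_\gamma$ in the same
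way. Let $t^1_l(r)<t^2_l(r)<\cdots$ be the halves of length $\eps_l$. Each
$t^i_l$ is affine with slope $\pm1$.

Let $(t',t'')$ be a component of $[0,T]\setminus\Xi_\gamma$. By (F), no impulse
meets $\Theta$ during this interval, so the impulses and their amplitudes stay
the same throughout it. At $t'$ and $t''$ all of them are in $\Theta$. Each
therefore crosses exactly one component of $\Omega\setminus\Theta$ from end to
end. At the times $t'+r$ and $t''-r$, where $0<r<(t''-t')/2$, its position has
the parameter $r$. Hence there are constant vectors
$\alpha^i_l\in\R^{\varkappa_l}$ with
\[
G_\gamma(t^i_l(r))=\sum_j(\alpha^i_l)_j\,\delta_{x_{lj}(r)},
\]
and a half of a time interval whose length is not among the $\eps_l$ carries no
impulses. Substituting $t=t^i_l(r)$ in \eqref{wave} gives
\[
(Uu^\varphi_\gamma(\cdot,s))_l(r)
=\sum_{i:\ t^i_l(r)<s}\varphi(s-t^i_l(r))\,\alpha^i_l .
\]
The halves are disjoint, so the coefficients here are arbitrary independent
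square-integrable functions. Thus $U\mathscr U^s_\gamma$ consists of all
square-integrable $z$ such that
$z_l(r)\in\Span\{\alpha^i_l\mid t^i_l(r)<s\}$ almost everywhere.

Let $Q^i_l$ be the projector onto
$\Span\{\alpha^1_l,\dots,\alpha^i_l\}\ominus
\Span\{\alpha^1_l,\dots,\alpha^{i-1}_l\}$. For fixed $l$ these projectors are
pairwise orthogonal and have rank at most one. In the $l$th summand
$UP^s_\gamma U^{-1}$ multiplies by $\sum_{i:\,t^i_l(r)<s}Q^i_l$. By
\eqref{eik}, $UE_\gamma U^{-1}$ then multiplies by
\[
\sum_i\bigl(1+t^i_l(r)\bigr)Q^i_l .
\]
Dropping the zero terms, we obtain \eqref{block} and (P1). The norm of
multiplication by a continuous matrix function is its supremum norm, which
gives (P2).
\end{proof}

\section{Algebra of eikonals}

\subsection{Definitions and general facts}

As in \cite{BK}, a \emph{standard algebra} is one of the form
\[
\dot C([0,\eps];\M^\varkappa)=\{c\in C([0,\eps];\M^\varkappa)\mid
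c(0)\in\fQ_0,\ c(\eps)\in\fQ_\eps\},
\]
where $\fQ_0$ and $\fQ_\eps$ are $C^*$-subalgebras of $\M^\varkappa$.

We use two general facts. First, if $e$ is self-adjoint and $\chi$ is a
continuous function with $\chi(0)=0$, then $\chi(e)\in\vee\{e\}$, by polynomial
approximation. The second is von Neumann's double commutant theorem for
matrices. We include its usual proof, since our scalars are real.

\begin{proposition}\label{dc}
Let $\fQ\subset\M^n$ be a $*$-subalgebra containing the identity $I$, and let
$\fQ'$ be its commutant. A matrix $B$ that commutes with $\fQ'$ lies in $\fQ$.
\end{proposition}

\begin{proof}
Regard $\M^n$ as the orthogonal sum of its $n$ columns, and let $\Pi$ be the
projector of this space onto $\fQ$. Left multiplication by $q\in\fQ$ is
$\operatorname{diag}(q,\dots,q)$. Both it and its adjoint preserve $\fQ$, so it
commutes with $\Pi$. Hence the block entries of $\Pi$ lie in $\fQ'$, and $\Pi$
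commutes with left multiplication by $B$. Therefore $\Pi(B)=B\,\Pi(I)=B$.
\end{proof}

\subsection{Reducibility}

Call a parametric form \emph{irreducible} if, for each $l$, the products of the
projectors $P^k_{\gamma l}$ (with all $k$ and $\gamma$) span
$\M^{\varkappa_l}$.

\begin{lemma}\label{irr}
If $\fE$ has a parametric form, then it has an irreducible one.
\end{lemma}

\begin{proof}
In a given block choose a unit vector in the range of each projector, and join
two of these vectors if they are not orthogonal. The connected components of
the resulting graph have mutually orthogonal spans. So the block is the direct
sum of a zero part and of one block for each component, acting in its span.
Pass to these smaller blocks and discard the zero part. This preserves (P1)
and (P2). If $\beta$ and $\beta'$ lie in one component, the product of the
projectors along a path from $\beta$ to $\beta'$ is a nonzero multiple of
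$\langle\cdot,\beta\rangle\beta'$. Such operators span all operators in the
span of the component.
\end{proof}

An \emph{end} is a pair $a=(l,r)$ with $r\in\{0,\eps_l\}$. For
$c\in\mathfrak C$ we write $c(a)=c_l(r)$, and likewise
$E_\gamma(a)=E_{\gamma l}(r)$ and $\tau^k_{\gamma l}(a)=\tau^k_{\gamma l}(r)$.

\begin{lemma}\label{ideal}
For an irreducible form, $\bU\fE$ contains every $c\in\mathfrak C$ that
vanishes at all ends.
\end{lemma}

\begin{proof}
Fix $l$, and let $g\in C[0,\eps_l]$ vanish at $0$ and $\eps_l$. Define $\chi$
as $g\circ(\tau^k_{\gamma l})^{-1}$ on $\psi^k_{\gamma l}$ and as zero
elsewhere. It is continuous, and by (P1) it vanishes on all other segments
belonging to $\gamma$. So $\chi(\bU E_\gamma)\in\bU\fE$ equals
$gP^k_{\gamma l}$ in the $l$th block and zero in the others. If $g\ge0$ and
$P_1,\dots,P_n$ are projectors of this block, it follows that
\[
gP_1\cdots P_n=(g^{1/n}P_1)\cdots(g^{1/n}P_n)\in\bU\fE .
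\]
By irreducibility, $c$ is a finite linear combination of such elements.
\end{proof}

\subsection{Connections between blocks}

The next lemma is the main step.

\begin{lemma}\label{ends}
Let $a\ne b$ be ends of an irreducible form. Suppose that a nonzero, possibly
rectangular, matrix $S$ satisfies
\begin{equation}\label{int}
SE_\gamma(a)=E_\gamma(b)S,\qquad\gamma\in\Sigma .
\end{equation}
Then $\fE$ has an irreducible form with fewer blocks.
\end{lemma}

\begin{proof}
Let $a$ and $b$ belong to the blocks $l$ and $m$. By (P1), for fixed $\gamma$ a
number $t$ is an endpoint of at most two of the segments $\psi$. Hence
\begin{equation}\label{two}
\dim\Ker(E_\gamma(a)-t)+\dim\Ker(E_\gamma(b)-t)\le2,\qquad t\ne0 .
\end{equation}

\textsl{Step 1: $S$ may be taken orthogonal.}
Let $\beta$ span the range of $P^k_{\gamma l}$, and put
$t=\tau^k_{\gamma l}(a)$. If $S\beta\ne0$, then both kernels in \eqref{two} are
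nonzero, so the first is the line $\R\beta$. By \eqref{int} and its transpose,
$S^*S$ commutes with $E_\gamma(a)$, whence $S^*S\beta\in\R\beta$. If
$S\beta=0$, this inclusion is trivial. Thus the symmetric matrix $S^*S$
commutes with every projector of the block $l$. By irreducibility it is scalar.
Exchanging $a$ with $b$ and $S$ with $S^*$ shows that $SS^*$ is scalar too. So
$S$ is square and, after rescaling, orthogonal.

Now $E_\gamma(a)$ and $E_\gamma(b)$ are similar, and by \eqref{two} their
nonzero eigenvalues are simple. Their spectral decompositions therefore give,
for each $\gamma$, a bijection $k\mapsto k'$ with
\begin{equation}\label{match}
\tau^{k'}_{\gamma m}(b)=\tau^k_{\gamma l}(a),\qquad
P^{k'}_{\gamma m}=SP^k_{\gamma l}S^* .
\end{equation}

\textsl{Step 2: $l\ne m$.}
Take $\gamma$ with $n_{\gamma l}>0$. By (P1), the least point of
$\bigcup_k\psi^k_{\gamma l}$ lies in only one of these segments. It is thus an
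eigenvalue of exactly one of $E_{\gamma l}(0)$ and $E_{\gamma l}(\eps_l)$, and
these two matrices are not similar.

\textsl{Step 3: the blocks merge.}
Reversing the parameters if necessary, assume $a=(l,\eps_l)$ and $b=(m,0)$. By
\eqref{match} and (P1), the segments $\psi^k_{\gamma l}$ and
$\psi^{k'}_{\gamma m}$ lie on opposite sides of a common endpoint. The function
$\tau^k_{\gamma l}$ arrives at this point and $\tau^{k'}_{\gamma m}$ leaves it,
so their slopes are equal. Extend all $\tau^k_{\gamma l}$ affinely to
$[0,\eps_l+\eps_m]$. Then
\[
E_{\gamma m}(r)=SE_{\gamma l}(\eps_l+r)S^*,\qquad
0\le r\le\eps_m,\quad\gamma\in\Sigma .
\]
Keep the extended block $l$ and delete the block $m$. The last identity shows
that (P2) is preserved. So is (P1), because pairs of adjacent segments have
been replaced by their unions. The projectors of the remaining blocks are
unchanged, so the form is still irreducible.
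\end{proof}

\subsection{Canonical form}

\begin{theorem}\label{main}
Suppose that {\rm(F)} holds or, more generally, that $\fE$ has a parametric
form. Then there is an isometric $*$-isomorphism $\bU$ such that
\begin{equation}\label{canon}
\bU\fE=\bigoplus_{l=1}^L\dot C([0,\eps_l];\M^{\varkappa_l}),\qquad
\bU E_\gamma=\bigoplus_{l=1}^L\sum_{k=1}^{n_{\gamma l}}
\tau^k_{\gamma l}P^k_{\gamma l},\quad\gamma\in\Sigma .
\end{equation}
The functions $\tau^k_{\gamma l}\ge1$ are affine with slope $\pm1$. Their
ranges have length $\eps_l$ and, for fixed $\gamma$, meet at most at endpoints.
The $P^k_{\gamma l}$ are constant one-dimensional projectors, pairwise
orthogonal for fixed $\gamma$ and $l$, and
$\vee\{P^k_{\gamma l}\mid 1\le k\le n_{\gamma l},\ \gamma\in\Sigma\}
=\M^{\varkappa_l}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{param} and~\ref{irr}, irreducible forms exist. Choose one with
the least number of blocks. Only the first equality in \eqref{canon} needs
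proof. Consider the matrix $*$-algebras
\[
\fQ_a=\{c(a)\mid c\in\bU\fE\},\qquad
\fQ=\Bigl\{\bigoplus_ac(a)\Bigm|c\in\bU\fE\Bigr\},
\]
where $a$ runs over all ends. The matrix $\bigoplus_a\sum_\gamma E_\gamma(a)$
is positive definite, since $\tau^k_{\gamma l}\ge1$ and the projectors of an
irreducible block have no common kernel. Hence $\fQ$ contains the identity.

The off-diagonal block entries of a matrix commuting with $\fQ$ satisfy
\eqref{int}. By Lemma~\ref{ends} and minimality, they vanish. So the projector
onto the summand of any one end commutes with $\fQ'$, and it lies in $\fQ$ by
Proposition~\ref{dc}. Consequently $\fQ=\bigoplus_a\fQ_a$.

Now let $c\in\mathfrak C$ satisfy $c(a)\in\fQ_a$ for all $a$. We have just
shown that $c$ agrees at all ends with an element of $\bU\fE$. The difference
lies in $\bU\fE$ by Lemma~\ref{ideal}. Thus
\[
\bU\fE=\{c\in\mathfrak C\mid c(a)\in\fQ_a\text{ for all ends }a\},
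\]
which is a direct sum of standard algebras.
\end{proof}

\begin{remark}
The form \eqref{canon} is unique up to renumbering, reversal of parameters and
constant automorphisms of the $\M^{\varkappa_l}$, as stated after Theorem~2
in \cite{BK}. Indeed, the center of $\bU\fE$ consists of the continuous scalar
functions on the disjoint union of the segments $[0,\eps_l]$. For a second
form, marked by primes, $\bU'\bU^{-1}$ therefore induces a homeomorphism $\eta$
of the two unions. Use it to match the blocks. The elements vanishing at a
point $r$ form the closed ideal generated by the central elements vanishing
there. For interior $r$, passing to quotients gives an isomorphism
$\M^{\varkappa_l}\to\M^{\varkappa'_l}$ that takes $E_{\gamma l}(r)$ to
$E'_{\gamma l}(\eta(r))$. List the nonzero eigenvalues, which are simple, in
increasing order. Then $\tau^k_{\gamma l}=\tau'^{\,k}_{\gamma l}\circ\eta$, so
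on each segment $\eta$ is the identity or the reversal. The isomorphism at any
one interior point takes each $P^k_{\gamma l}$ to $P'^{\,k}_{\gamma l}$.
\end{remark}

\section{A graph with no canonical form}

This section is not used above. It shows that the hypothesis of
Theorem~\ref{main} cannot be dropped.

\subsection{The star}

Let $\Omega$ consist of three edges $e_i$ of lengths $d_i$ joining a vertex $v$
to the boundary vertices $\gamma_i$. Take
\[
d_1=1,\qquad d_2=\sqrt2,\qquad d_3=T=7,\qquad\Sigma=\Gamma .
\]
The coordinate $x$ on each edge is the distance from $v$. Let
$J=(0,2d_1+2d_2)\subset e_3$, and note that $2d_1+2d_2<T-d_2<T-d_1$. Functions
on intervals are extended by zero.

\begin{lemma}\label{ops}
The algebra $\fE$ contains the multiplication by any continuous function on the
closed edge $e_3$. It also contains operators $K_1,K_2$ such that
\begin{equation}\label{K}
(K_ih)(x)=\sum_{n\in\Z}\bigl[h(2nd_i+x)-h(2nd_i-x)\bigr],
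\qquad h\in L_2(J),\ x\in J .
\end{equation}
\end{lemma}

\begin{proof}
Waves from $\gamma_3$ do not reach $v$ before the time $T$, so
$\mathscr U^s_{\gamma_3}=L_2(T-s,T)\subset L_2(e_3)$. Hence $E_{\gamma_3}$
multiplies by $1+T-x$ on $e_3$ and by zero elsewhere. This gives the first
claim. Also $P^T_\gamma\in\fE$ for each $\gamma$, because $E_\gamma$ vanishes on
the kernel of this projector and is at least $1$ on its range.

Consider the wave $u=u^\varphi_{\gamma_1}$. Up to the time $T$ all its impulses
on $e_3$ move away from $v$. So $u(x,t)=w(t-x)$ on $e_3$, where
\[
w(t)=\tfrac23\varphi(t-d_1)+\sum_jc_j\varphi(t-t_j)
\]
with finitely many $t_j>d_1$. On $L_2(0,T-d_1)$ the map
$\varphi\mapsto w(d_1+\cdot)$ is $\frac23I$ plus a nilpotent operator, hence
invertible. Therefore $h=u(\cdot,T)|_{e_3}=w(T-\cdot)$ runs over all of
$L_2(0,T-d_1)$. On $e_2$ the wave has the boundary values $w$ at $v$ and $0$ at
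$\gamma_2$, so
\[
u(x,t)=\sum_{n\ge0}w(t-2nd_2-x)-\sum_{n\ge1}w(t-2nd_2+x).
\]
This holds for classical solutions, and by continuity for all $\varphi$. Thus
$u(\cdot,T)|_{e_2}=Fh$, where $Fh$ is the sum in \eqref{K} with $i=2$, taken
for $0<x<d_2$. The values of $\varphi$ on $(T-d_1,T)$ do not affect $h$, and
they add an arbitrary function on $e_1$. Hence
\[
\mathscr U^T_{\gamma_1}=L_2(e_1)\oplus\operatorname{Ran}W,\qquad
Wh=(Fh,h)\in L_2(e_2)\oplus L_2(e_3).
\]
The projector onto $\operatorname{Ran}W$ is $W(I+F^*F)^{-1}W^*$. So the element
$P^T_{\gamma_3}P^T_{\gamma_1}P^T_{\gamma_3}$ of $\fE$ equals $(I+F^*F)^{-1}$ on
$L_2(0,T-d_1)\subset L_2(e_3)$ and zero on the orthogonal complement. Zero is
isolated in its spectrum. Applying the function $\chi(\lambda)=\lambda^{-1}-1$,
$\chi(0)=0$, we get $K_2:=F^*F\oplus0\in\fE$.

The operator $F^*$ extends a function on $(0,d_2)$ to an odd $2d_2$-periodic
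one and restricts the result to $(0,T-d_1)$. The sum in \eqref{K} is already
odd and $2d_2$-periodic, so \eqref{K} holds for $i=2$. Exchanging $e_1$ and
$e_2$ gives $K_1$.
\end{proof}

\subsection{Nilpotent elements}

\begin{theorem}\label{counter}
For this star, $\fE$ does not embed in any finite direct sum of algebras
$C([0,\eps_l];\M^{\varkappa_l})$. In particular, it has no canonical form, and
{\rm(F)} fails.
\end{theorem}

\begin{proof}
In such a sum every nilpotent element $A$ satisfies $A^N=0$ for
$N=\max_l\varkappa_l$. It is therefore enough to find, for each $N\ge1$, an
element $A\in\fE$ with $A^N\ne0$ and $A^{N+1}=0$.

Put $x_0=1/2$. Let $x_{j+1}=x_j+2d_1$ if $x_j<2d_2$, and $x_{j+1}=x_j-2d_2$
otherwise. All $x_j$ lie in $\frac12+Z$, where $Z=2\Z+2\sqrt2\,\Z$. Since
$1\notin Z$, we have $x_j\notin Z$ and $x_j+x_{j+1}\notin Z$. In particular
$x_j\ne2d_2$, so the sequence stays in $J$. Its terms are distinct because
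$d_1/d_2$ is irrational.

Let $g$ be a continuous function supported in $[-\delta,\delta]$ with $g(0)=1$,
and let $g_j\in\fE$ be the multiplication by $g(x-x_j)$ on $e_3$. For small
$\delta$ the segments $J_j=[x_j-\delta,x_j+\delta]$, $0\le j\le N$, are
disjoint and lie in $J$. For $0\le j<N$ put $A_j=g_{j+1}K_ig_j$, where $i$ is
determined by $|x_{j+1}-x_j|=2d_i$. If $\delta$ is small enough, a term of
\eqref{K} contributes to $A_j$ only when $2nd_i\pm x_{j+1}=x_j$. With the minus
sign this is impossible, and with the plus sign it holds for exactly one $n$.
So $A_jy$ vanishes outside $J_{j+1}$, and
\[
(A_jy)(x_{j+1}+\xi)=g(\xi)^2\,y(x_j+\xi),\qquad|\xi|\le\delta .
\]
For $A=A_0+\dots+A_{N-1}$ we obtain $A^N=A_{N-1}\cdots A_0\ne0$ and
$A^{N+1}=0$.
\end{proof}

\subsubsection*{Comments}

The sequence $x_j$ is an orbit of an irrational rotation of a circle of length
$2d_1+2d_2$. Reflections in the two short edges link all its points to each
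other, and this is why no finite partition exists. By Theorem~\ref{main}, a
canonical form exists exactly when a parametric form does. We do not give a
geometric description of all triples $(\Omega,\Sigma,T)$ for which this
happens.

\end{document}
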